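# From time-varying delays to interlacing points: Exact scaling of the Lyapunov spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotic Lyapunov spectrum of systems with a periodically varying delay. If the access map has periodic orbits and all of them are hyperbolic, the spectrum is asymptotically linear, and we give its slope in closed form. Attractive and repulsive orbits enter the formula symmetrically. This proves a conjecture of Müller, Otto, and Radons. For every other twice continuously differentiable access map the spectrum is logarithmic, with a prefactor between one and two times the value for constant delay. Both bounds are sharp. For a sinusoidal delay the prefactor is exactly two on the boundaries of the Arnold tongues, although these delays are dissipative, and it oscillates between one and two for topologically generic conservative delays. The results are proved for all scalar equations with feedback of one sign and for typical systems of any dimension, including chaotically varying coefficients. The sharp upper bounds on volume growth hold for all systems with bounded coefficients.

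## I. Introduction

Delayed feedback occurs in population dynamics, optics, control and machining, and in many applications the delay changes with time [1,2]. A standard model is the $d$-dimensional delay differential equation

$$\dot z(t)=f\big(z(t),z(R(t)),t\big),\qquad R(t)=t-\tau(t). \tag{1}$$

It has infinitely many Lyapunov exponents $\lambda_1\ge\lambda_2\ge\dots$. For constant delay, Farmer found that they decrease logarithmically [3].

Otto, Müller, and Radons discovered that for periodic delay the decrease depends on the dynamics of the *access map* $R$ [4,5]. They call a delay *conservative* if $R$ is conjugate to a rotation and *dissipative* otherwise, and they predict a logarithmic spectrum in the first case and a linear one in the second. This dichotomy led to the discovery of laminar chaos [6], was extended to quasiperiodic delays [7], and is reviewed in [8].

The linear law was derived in [5] by a finite section approximation, assuming that a Koopman operator is compact. As pointed out there, the assumption holds for a sawtooth-shaped delay but fails in the presence of repulsive orbits. For continuous delays the slope was obtained numerically, and it was conjectured to depend only on the multipliers of the periodic orbits. We know of no later formula for it.

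The closest rigorous results concern related problems. For scalar equations with constant delay and feedback of one sign, Mallet-Paret and Nussbaum proved that every second exterior power of the solution operator is positive, and deduced lower bounds on Floquet multipliers [9]. Domanov studied integration composed with substitution on an interval. He expressed the Fredholm determinant through volumes, proved summability properties of the eigenvalues, and computed them for power-law substitutions [10]. For one-dimensional $C^2$ diffeomorphisms, the derivatives of the iterates are known to grow either exponentially or at most quadratically [11,12].

Here we extend the positivity observed in [9] to variable delay and use it to replace the finite section approximation by a volume of interlacing points. Matching bounds on this volume give the slope and the next term of the volume contraction rate. They also show that the border between linear and logarithmic spectra differs from the border between dissipative and conservative delays.

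Section II refines the delay classes and states the results. Section III introduces the interlacing points, and Sec. IV bounds their volume. The spectra are derived in Sec. V, and the sinusoidal delay is treated in Sec. VI.

## II. Refined delay classification

Let $\tau$ be positive, $C^2$ and of period 1, with $\dot\tau<1$. Small perturbations of a solution of Eq. (1) obey

$$\dot x(t)=A(t)x(t)+B(t)x(R(t)). \tag{2}$$

We assume that the $d\times d$ matrices $A$ and $B$ are measurable and bounded. They may be complex and need not be periodic. We say that Eq. (2) has *signed feedback* if $d=1$, the coefficients are real, and either $\inf B>0$ or $\sup B<0$.

The map $R$ is the lift of a circle diffeomorphism. We denote its rotation number by $-\bar\tau$, so that [13]

$$|R^k(t)-t+k\bar\tau|<1,\qquad k\in\mathbb Z. \tag{3}$$

Put $t_k=R^{-k}(0)$. The $k$-th state consists of the restriction of $x$ to $(t_{k-1},t_k)$, taken in $L^2$, and the value $x(t_k)$. Let $U_k$ map this state to the next one. The *average divergence* of $n$-dimensional volumes is

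$$\delta_n=\limsup_{N\to\infty}\frac1{t_N}\log\big\|\wedge^n(U_{N-1}\cdots U_0)\big\|. \tag{4}$$

We call the system *regular* if all these upper limits are limits. Then $\delta_n=\lambda_1+\dots+\lambda_n$. Systems with coefficients of integer period are regular. So is the linearization along almost every trajectory of an invariant measure of the time-one map [14]. Statements about $\lambda_n$ always refer to regular systems.

If $\bar\tau=p/q$ in lowest terms, let $G=R^q+p$. The fixed points of $G$ form the periodic orbits of the circle map, and the value $\mu$ of $G'$ on an orbit is its multiplier. Every delay is of exactly one of the following types.

* **Conservative:** $\bar\tau$ is irrational, or $G$ is the identity. The delay is *uniformly conservative* if the derivatives $(R^k)'$, $k\ge0$, are uniformly bounded.
* **Dissipative and hyperbolic:** $\bar\tau$ is rational and no multiplier equals 1. There are then finitely many periodic orbits.
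* **Dissipative and parabolic:** $\bar\tau$ is rational, $G$ is not the identity, and some multiplier equals 1.

A parabolic delay has *order* $r\ge2$ if there are finitely many periodic orbits, $|G(t)-t|/|t-t^*|^r$ is bounded away from zero near every fixed point $t^*$, and it is bounded above near at least one. For analytic $\tau$, the order is the largest multiplicity of a zero of $G(t)-t$.

For a hyperbolic delay we define

$$\boxed{\ \alpha=-\Big(d\,p^2\sum_i\frac1{|\log\mu_i|}\Big)^{-1}\ } \tag{5}$$

where the sum runs over all periodic orbits, attractive and repulsive.

**Theorem.** *(a) Let Eq. (2) be regular with signed feedback. For a hyperbolic delay,*

$$\delta_n=\frac\alpha2n^2-\frac{n\log n}{\bar\tau}+O(n),\qquad \lambda_n=\alpha n+O(\sqrt n). \tag{6}$$

*For a parabolic delay of order $r$, with $\gamma=r/(r-1)$, and for a uniformly conservative delay, with $\gamma=1$,*

$$\delta_n=-\gamma\,\frac{n\log n}{\bar\tau}+O(n),\qquad \lambda_n=-\gamma\,\frac{\log n}{\bar\tau}+O(1). \tag{7}$$

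*For every delay that is not hyperbolic, the numbers $\gamma_n=-\bar\tau\lambda_n/\log n$ satisfy*

$$1\le\liminf_{n\to\infty}\gamma_n\le\limsup_{n\to\infty}\gamma_n\le2. \tag{8}$$

*(b) For arbitrary $d$, $A$ and $B$, the expressions for $\delta_n$ in Eqs. (6) and (7) are upper bounds.*

*(c) Let $(A,B)=(A_0,B_0)+\zeta(A_1,B_1)$ with bounded $d\times d$ coefficients. Suppose that $A_0$ and $B_0$ are real and diagonal, and that the diagonal entries of $B_0$ have a common sign and stay away from zero. Then there is a set in $\mathbb C$ of logarithmic capacity zero such that, for every regular system with $\zeta$ outside this set, the laws for $\lambda_n$ in Eqs. (6) and (7) hold to leading order and Eq. (8) holds.*

A set of capacity zero has Hausdorff dimension zero, so it misses almost every real $\zeta$. Every system belongs to a family as in (c), for instance with $A_0=0$ and $B_0$ the identity matrix $E_d$.

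Below, $C$ and $c$ denote positive constants that depend only on the delay, on $d$, and on bounds for the coefficients.

## III. Volume evolution in operator framework

We regard the $k$-th state as a function on $X_k=(t_{k-1},t_k)\cup\{*\}$. The extra point $*$ has measure one and carries the value $x(t_k)$. Let $M(t,t')$ be the fundamental matrix of $\dot x=Ax$. Variation of constants and the substitution $s=R(t')$ give

$$U_k=M_k\,(J_k\otimes E_d)\,W_k,\qquad (J_kx)(t)=x(*)+\int_{t_{k-1}}^{R(t)}x(s)\,ds. \tag{9}$$

Here $t\in X_{k+1}$, and $t=*$ is read as $t_{k+1}$. The operator $M_k$ multiplies by $M(t,t_k)$. The operator $W_k$ multiplies by $M(t_k,t')B(t')/R'(t')$ at $s=R(t')$, and by $E_d$ at $*$. These matrices are bounded uniformly in $k$.

An element of $\wedge^mL^2(X_k)$ is a function of $m$-point subsets of $X_k$, which we order with $*$ last. The kernel of $\wedge^mJ_k$ is a minor of the kernel of $J_k$. To compute it, place the input point $*$ at $t_{k-1}$ and let $\xi_1<\dots<\xi_m$ be the input points. Let $y_1<\dots<y_m$ be the images of the output points under $R$.

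The matrix has entry 1 if $\xi_j<y_i$ and 0 otherwise. Each row is a string of ones followed by zeros, and the strings do not shorten from row to row. Apart from a null set, the determinant therefore equals 1 if

$$\xi_1<y_1<\xi_2<\dots<\xi_m<y_m,$$

and vanishes otherwise. Restoring our ordering gives a factor $(-1)^{m-1}$ when the input contains $*$.

Let $S$ be the set of input and output times, without the points $*$, and put $\nu_S(t)=\#\big(S\cap(R(t),t]\big)$. For $t_k<t<t_{k+1}$ we have

$$\nu_S(t)=m-\#\{\xi_j\le R(t)\}+\#\{y_i\le R(t)\}.$$

Interlacing is thus equivalent to

$$\nu_S(t)\in\{m-1,m\} \tag{10}$$

on this interval. In words, every delay window contains $m-1$ or $m$ points. Interlacing configurations of this kind are known from the bead model [15].

We measure finite subsets of an interval by Lebesgue measure on ordered tuples, summed over the number of points. The subsets of a set of length $\ell$ then have total volume $e^\ell$. Let $Z_m(T,T')$ be the volume of those $S\subset(R(T),T')$ that satisfy Eq. (10) for $T\le t<T'$.

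This volume is invariant under integer shifts. Enlarging $[T,T']$ by a bounded amount increases it at most by a bounded factor. Moreover,

$$Z_m(T,T'')\le Z_m(T,T')\,Z_m(R^{-1}(T'),T'').$$

Hence, for an integer $j\ge\max\tau$ and large $k$, the sequence $CZ_m(0,k-j)$ is submultiplicative. By Fekete's lemma the limit

$$F_m=\lim_{T'\to\infty}\frac1{T'}\log Z_m(T,T') \tag{11}$$

exists and does not depend on $T$. It depends only on the delay.

For signed feedback, call $m$ *admissible* if it is odd and $B>0$, or even and $B<0$, as in [9]. The kernel of $\wedge^mU_k$ has the sign $(\operatorname{sgn}B)^m$ or $(-\operatorname{sgn}B)^{m-1}$, and both equal 1 for admissible $m$. Where Eq. (10) holds, the kernel is at least $c^m$. Pairing the product of $N$ such kernels with constant functions gives at least $c^{mN}Z_m(0,t_N)$. Therefore

$$\delta_m\ge F_m-Cm\qquad(m\text{ admissible}), \tag{12}$$

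even with a lower limit in Eq. (4).

Now consider an arbitrary system and let $n=dm$. An element of $\wedge^nL^2(X_k;\mathbb C^d)$ is a function of $n-l$ times, $0\le l\le d$, with values in $(\mathbb C^d)^{\otimes(n-l)}\otimes\wedge^l\mathbb C^d$. These value spaces have dimension at most $d^n$. The operators $\wedge^nM_k$ and $\wedge^nW_k$ act on the values only, with norm at most $C^n$.

The kernel of $\wedge^n(J_k\otimes E_d)$ is a matrix with entries $0,\pm1$. An entry can be nonzero only if the points assigned to each of the $d$ components interlace. Adding Eq. (10) over the components gives

$$d(m-1)\le\nu_S(t)\le dm.$$

Number the points of such a set $S$ in increasing order and split it into $d$ subsets according to the index modulo $d$. A block of between $d(m-1)$ and $dm$ consecutive points contains $m-1$ or $m$ points of each subset. Each subset therefore satisfies Eq. (10), and the splitting is injective and preserves volume. It follows that the kernel of $\wedge^n(U_{N-1}\cdots U_0)$ has norm at most $C^{nN}Z_m(t_1,t_{N-1})^d$. The underlying spaces have bounded measure, so

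$$\delta_{dm}\le dF_m+Cm. \tag{13}$$

By Eqs. (12) and (13), it remains to compute $F_m$ up to $O(m)$.

## IV. Bounding the volume via trial functions

### A. Lower bound

Let $\sigma\ge0$ be bounded and of period 1, and suppose that for some $\eta>0$ and all $t$

$$m-1+\eta\le\int_{R(t)}^t\sigma\le m-\eta. \tag{14}$$

We claim that

$$F_m\ge\int_0^1\sigma\log\frac\eta\sigma\,dt. \tag{15}$$

Let $H$ be a primitive of $\sigma$. For $\theta\in[0,1)$ and $j\in\mathbb Z$, consider the disjoint intervals

$$\Delta_j=\{t:|H(t)-j-\theta|<\eta/2\}.$$

For any choice of $s_j\in\Delta_j$, Eq. (14) gives $H(s_{j-m})<H(R(s_j))<H(s_{j-m+1})$. Thus $s_{j-m}<R(s_j)<s_{j-m+1}$ for all $j$, which implies Eq. (10) for all $t$.

We fix $s_j$ outside $(R(0),T)$ whenever possible and let the other points vary. This shows $Z_m(0,T)\ge\prod|\Delta_j|$, where the product runs over the intervals contained in $(R(0),T)$. Since $\sigma/\eta$ is a probability density on $\Delta_j$, Jensen's inequality gives

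$$\log|\Delta_j|\ge\frac1\eta\int_{\Delta_j}\sigma\log\frac\eta\sigma\,dt.$$

We sum over $j$ and average over $\theta$. Each $t$ is covered with probability $\eta$, and the boundary terms stay bounded as $T\to\infty$. This proves Eq. (15).

To construct $\sigma$ we average over iterates, as Herman did to construct conjugacies [16]. For a periodic density $\sigma_0$,

$$\sigma=\frac1N\sum_{k=0}^{N-1}(\sigma_0\circ R^k)\,(R^k)'\quad\text{satisfies}\quad\int_{R(t)}^t\sigma=\frac1N\int_{R^N(t)}^t\sigma_0. \tag{16}$$

Both densities have the same mass per period, which we call $D$.

### B. Upper bound

Let $m\ge2$. Let $\varphi$ have period 1 and be Lipschitz apart from finitely many jumps per period. Denote by $V$ its positive variation per period, including jumps. Let $\beta$ be continuous, positive and of period 1. Suppose that for almost all $t$

$$\varphi(R(t))-\varphi(t)+\log\big(|\varphi'|+\beta\big)(R(t))\ge L\ge0. \tag{17}$$

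We claim that

$$F_m\le-\frac{(m-1)L}{\bar\tau}+V+\int_0^1\beta\,dt+Cm. \tag{18}$$

Consider a set $s_1<\dots<s_P$ that contributes to $Z_m(0,t_N)$. Then $(m-1)(N+1)\le P\le m(N+1)$, and the first $m$ points lie in $(t_{-1},t_1]$. For $j>m$, Eq. (10) at $t=s_j$ and just before $s_j$ gives

$$s_{j-m}\le R(s_j)\le s_{j-m+1}.$$

Put $w=(|\varphi'|+\beta)e^\varphi$ and $I_i=\int_{s_i}^{s_{i+1}}w$. We integrate

$$Q=\prod_{j=m+1}^P\frac{w(R(s_j))\,R'(s_j)}{I_{j-m}}$$

over these sets, in the order $s_P,s_{P-1},\dots,s_{m+1}$. Each integration contributes at most 1, so $\int Q\le(t_1-t_{-1})^m$. Their volume is therefore at most $(t_1-t_{-1})^m\operatorname{ess\,sup}Q^{-1}$.

Let $V_i$ be the positive variation of $\varphi$ on $[s_i,s_{i+1}]$, and let $b_i$ be the integral of $\beta$ over this interval. There, the positive variation of $e^\varphi$ is at most $e^{\varphi(s_i)}(e^{V_i}-1)$, and the negative variation exceeds the positive one by at most $e^{\varphi(s_i)}$. Hence

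$$I_i\le(2+b_i)\,e^{\varphi(s_i)+V_i}\le2e^{\varphi(s_i)+V_i+b_i}.$$

By Eq. (17), $w(R(s_j))\ge e^{L+\varphi(s_j)}$. In $Q^{-1}$ all but at most $2m$ of the factors $e^{\pm\varphi(s_j)}$ cancel, which leaves

$$\log Q^{-1}\le(C-L)P+t_N\Big(V+\int_0^1\beta\Big)+O(1)\qquad(N\to\infty).$$

Summing over the $N+2$ values of $P$ and using $t_N/N\to\bar\tau$ proves Eq. (18).

The choice $\varphi=0$, $\beta=m$, $L=\log m$ shows that for every delay

$$F_m\le-\frac{m\log m}{\bar\tau}+Cm. \tag{19}$$

## V. Lyapunov spectrum for each delay type

### A. Conservative delays

In Eq. (16) take the constant density $\sigma_0=D=(m-\frac12)/\bar\tau$ and $N=\lceil4D\rceil$. By Eq. (3), condition (14) holds with $\eta=1/4$. Define

$$\Sigma_N=\max_t\sum_{k=0}^{N-1}(R^k)'(t).$$

Then $\sigma\le\Sigma_N/4$, and Eq. (15) gives

$$F_m\ge-D\log\Sigma_N. \tag{20}$$

For a uniformly conservative delay we have $\Sigma_N\le CN$. Together with Eq. (19), this yields $F_m=-m\log m/\bar\tau+O(m)$. The case in which $G$ is the identity is included.

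For arbitrary irrational $\bar\tau$, we prove in the Appendix that

$$\Sigma_N\le N^{2+o(1)}. \tag{21}$$

Thus $F_m\ge-(2+o(1))\,m\log m/\bar\tau$ for every conservative delay.

### B. Dissipative delays

Here we use Eq. (16) with $N=q$, so that

$$\int_{R(t)}^t\sigma=\bar\tau D+\frac1q\int_{G(t)}^t\sigma_0. \tag{22}$$

*Parabolic delays, lower bound.* Suppose that $|G(t)-t|\le C|t-t^*|^r$ near a fixed point. Take $D=(m-\frac12)/\bar\tau$, and let $\sigma_0$ equal $D/h$ on $[t^*,t^*+h]+\mathbb Z$ and zero elsewhere.

The interval between $t$ and $G(t)$ never crosses a fixed point. If it overlaps $[t^*,t^*+h]$, then $|t-t^*|\le Ch$ and its length is at most $Ch^r$. The last term of Eq. (22) is therefore at most $Cmh^{r-1}$ in modulus. For $h=cm^{-1/(r-1)}$ with small $c$, condition (14) holds with $\eta=1/4$, and $\sigma\le Cm^{r/(r-1)}$. Hence

$$F_m\ge-\frac r{r-1}\,\frac{m\log m}{\bar\tau}-Cm. \tag{23}$$

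Since $G$ is $C^2$, this holds with $r=2$ for every parabolic delay.

*A common upper bound.* Assume now that there are finitely many periodic orbits. Put

$$v=|G(t)-t|<1,\qquad u=-\log v,\qquad\Omega_\pm=\{t:\pm(G(t)-t)>0\}.$$

Integrals over $\Omega_\pm$ are taken over one period. Because $R$ commutes with $G$, it preserves $\Omega_\pm$, and $|u\circ R-u|\le C$.

In each component of $\Omega_\pm$ choose an interval $I$ with end points $t'$ and $G(t')$, and repeat the choice periodically. Let $\psi$ be affine on $I$ with $\psi(t')=0$ and $\psi(G(t'))=q$. Extend it to the component by $\psi\circ G=\psi+q$. Then $\pm\psi'>0$ on $\Omega_\pm$.

The intervals $G^k(I)$, $k\in\mathbb Z$, have disjoint interiors. So the oscillation of $\log(G^k)'$ on $I$ is bounded by the variation of $\log G'$ over one period. It follows that on $G^k(I)$ both $1/|\psi'|$ and $v$ are comparable to $|G^k(I)|$. Thus

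$$c\,e^u\le|\psi'|\le C\,e^u, \tag{24}$$

and $u$ varies by at most $C$ between any $t$ and $G(t)$.

For large $L$, define $g(u)\ge0$ by

$$g+\log(1+g)=\max(L-u,0).$$

This function has Lipschitz constant at most 1. Let $\varphi_0'=g(u)\psi'$, which vanishes near the fixed points. Make $\varphi_0$ periodic by one jump per period, placed at a fixed point. Its positive variation is then the larger of the two integrals $\int_{\Omega_\pm}g(u)|\psi'|$. We choose

$$\varphi=\frac1q\sum_{k=0}^{q-1}\varphi_0\circ R^k,\qquad\beta=e^{\min(u,L)}.$$

Averaging does not increase the positive variation, and

$$\varphi(R(t))-\varphi(t)=\frac1q\int_t^{G(t)}g(u)\psi'\ge g\big(u(R(t))\big)-C.$$

At any point, all terms of $\varphi'$ have the same sign, so $|\varphi'|\ge|\varphi_0'|/q$. With Eq. (24) we get $|\varphi'|+\beta\ge c(1+g)e^{\min(u,L)}$. By the definition of $g$, condition (17) holds with $L-C$ in place of $L$. We obtain

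$$F_m\le-\frac{(m-1)L}{\bar\tau}+\max_\pm\int_{\Omega_\pm}g(u)|\psi'|\,dt+\int_0^1e^{\min(u,L)}dt+Cm. \tag{25}$$

*Parabolic delays, upper bound.* For order $r$, take $e^{-L}=\epsilon=m^{-r/(r-1)}$. Since $g\le\max\{\log(v/\epsilon),0\}$, both integrands in Eq. (25) are at most

$$\frac C\epsilon\min\{1,(v/\epsilon)^{-3/4}\}.$$

We have $v\ge c\rho^r$, where $\rho$ is the distance to the nearest fixed point, and $3r/4>1$. Both integrals are therefore at most $C\epsilon^{1/r-1}=Cm$. So Eq. (23) is an equality up to $O(m)$.

*Hyperbolic delays.* Along an orbit of $G$ or $G^{-1}$ that converges to a fixed point with multiplier $\mu$, the value of $u$ after $k$ steps is $k|\log\mu|+O(1)$, because $G$ is $C^2$. On both sides of this point we thus have $|\psi|=qu/|\log\mu|+O(1)$.

Every fixed point bounds one component of $\Omega_+$ and one of $\Omega_-$, and every periodic orbit has $q$ points per period. Consequently, for $y\ge0$,

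$$\mathcal N_\pm(y):=\int_{\Omega_\pm\cap\{u<y\}}|\psi'|\,dt=\kappa y+O(1),\qquad\kappa=q^2\sum_i\frac1{|\log\mu_i|}. \tag{26}$$

For the upper bound, put $g_0=m/(\kappa\bar\tau)$ and $L=g_0+\log(1+g_0)$. Integration by parts and the definition of $g$ give

$$\int_0^Lg\,d\mathcal N_\pm=\kappa\int_0^Lg(u)\,du+O(m)=\kappa\int_0^{g_0}\Big(g+\frac g{1+g}\Big)dg+O(m)=\frac\kappa2g_0^2+O(m).$$

The last integral in Eq. (25) is $O(L)$, since $v\ge c\rho$. Hence

$$F_m\le-\frac m{\bar\tau}(g_0+\log m)+\frac\kappa2g_0^2+Cm.$$

For the lower bound, let $m$ be large and $\eta=1/m$. Take $\sigma_0=(1-2\eta)|\psi'|$ on $\Omega_-\cap\{u<L'\}$ and zero elsewhere. The function $\mathcal N_-$ is continuous for large arguments, so we can choose $L'$ with $\bar\tau D=m-1+\eta$. By Eq. (26), $L'=g_0+O(1)$.

The last term of Eq. (22) lies in $[0,1-2\eta]$, so condition (14) holds. Convexity of $\sigma\log\sigma$, a change of variables in each term of Eq. (16), and Eq. (24) give

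$$\int_0^1\sigma\log\sigma\le\int_0^1\sigma_0\log\sigma_0+Cm\le\int_0^{L'}y\,d\mathcal N_-(y)+Cm\le\frac\kappa2g_0^2+Cm.$$

Equation (15) now gives $F_m\ge-D\log m-\kappa g_0^2/2-Cm$. The two bounds agree, and with $\bar\tau=p/q$ they yield

$$F_m=-\frac{m^2}{2p^2\sum_i|\log\mu_i|^{-1}}-\frac{m\log m}{\bar\tau}+O(m). \tag{27}$$

### C. From volumes to exponents

*Part (b).* Insert the above estimates into Eq. (13). For $n$ not divisible by $d$, use $\delta_{n+1}\le\delta_n+C$, which follows from $\|U_k\|\le C$.

*Part (a).* Equations (12) and (13) give $\delta_n=F_n+O(n)$ for admissible $n$. Since the exponents decrease,

$$\lambda_{n'}\le\frac{\delta_{n'}-\delta_n}{n'-n}\le\lambda_n,\qquad n<n'. \tag{28}$$

We apply this to admissible pairs just below and just above a given index. Taking $n'-n$ of order $\sqrt n$ gives the law for $\lambda_n$ in Eq. (6). Taking $n'$ close to $2n$ gives the one in Eq. (7). The formulas for $\delta_n$ then extend to the other parity, because $\lambda_n=O(n)$.

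Next put $\hat\gamma_n=-\bar\tau\delta_n/(n\log n)$. For large $n$ we have $n\lambda_n\le\delta_n\le0$, so Eq. (28) implies

$$\hat\gamma_n\le\gamma_n\le\hat\gamma_{n'}\,\frac{n'\log n'}{(n'-n)\log n}. \tag{29}$$

The last factor tends to 1 if $n/n'\to0$ and $\log n'/\log n\to1$. We choose $n'$ admissible and close to $n\log n$. Equations (19)–(21) and (23) then give Eq. (8).

*Part (c).* We use subharmonicity, in the spirit of Herman's bound for Lyapunov exponents [17] and Christiansen's argument for generic resonance counts [18]. The operators $U_k$ are entire functions of $\zeta$. Thus $\delta_n(\zeta)$ is an upper limit of subharmonic functions that are locally uniformly bounded above. By the Brelot–Cartan theorem, the upper semicontinuous regularization $\delta_n^*\ge\delta_n$ of such a limit is subharmonic and equals $\delta_n$ outside a set of capacity zero [19].

Fix an open disk centered at 0. By Eq. (13) there is a constant $C$ such that

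$$h_m=\frac{\delta^*_{dm}-dF_m}m-C\le0$$

on the disk. At $\zeta=0$ the system consists of $d$ independent equations with signed feedback. By Eq. (12), the numbers $h_m(0)$ are bounded below for admissible $m$.

For any sequence of admissible $m_j$, the function $\sum_jj^{-2}h_{m_j}$ is a decreasing limit of subharmonic functions and is finite at 0. It is therefore subharmonic, and finite outside a set of capacity zero [19]. We exhaust $\mathbb C$ by countably many disks. Outside a set of capacity zero we obtain

$$\delta_{dm_j}=dF_{m_j}+o(j^2m_j). \tag{30}$$

For a hyperbolic delay take $m_j=2j^2$, increased by 1 if the parity requires it. The error is $o(m_j^2)$, and $m_{j+1}/m_j\to1$. Apply Eq. (28) to indices $dm_j$ whose ratio tends to $1+\varepsilon$, and then let $\varepsilon\to0$. This gives $\lambda_n\sim\alpha n$.

For all other delays take $m_j=2^{j^2}$, again adjusted in parity. The error is $o(m_j\log m_j)$. For $dm_j\le n<dm_{j+1}$, monotonicity of $\lambda_n$ and Eq. (29) give

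$$(1-o(1))\,\hat\gamma_{dm_j}\le\gamma_n\le(1+o(1))\,\hat\gamma_{dm_{j+2}}.$$

This completes the proof of the theorem.

### D. Discussion

For a single attractive orbit with multiplier $\mu$, the compact Koopman operator of [5] gives the slope $\log\mu/(dp^2)$. Equation (5) approaches this value as the repulsive multiplier tends to infinity, which is the sawtooth limit. For any finite repulsive multiplier the spectrum is strictly less steep.

The hyperbolic case of the proof uses only that $\log R'$ has bounded variation and that $R$ is $C^2$ near the periodic points. It therefore covers the triangular delay studied numerically in [5].

The exceptional set in part (c) cannot be removed. For the classical example $\dot x(t)=\sin(2\pi t)\,x(t-1)$ [1], a Floquet solution with multiplier $\Lambda$ satisfies $\dot x=\Lambda^{-1}\sin(2\pi t)\,x$, which forces $\Lambda=1$. Only finitely many exponents are finite, although $\log|B|$ is locally integrable, as assumed in [5].

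Part (a) applies to the Hutchinson equation $\dot z=2z(t)[1-z(R(t))]$ along positive solutions that stay away from zero and infinity, since there $B=-2z$. For chaotic solutions of the Mackey–Glass equation, $B$ changes sign. In that case we obtain the upper bound (b), and part (c) for the linearized equation with $B$ replaced by $B+\zeta$. Our argument does not decide whether the particular value $\zeta=0$ is exceptional.

## VI. Sinusoidal delay

We finally consider the main example of [5],

$$\tau(t)=\tau_0+\frac a{2\pi}\sin2\pi t,\qquad0<a<1,\quad\tau_0>\frac a{2\pi},$$

for regular systems with signed feedback.

Let $\bar\tau$ first be rational. In the variable $e^{2\pi it}$, the access map extends to a holomorphic self-map of $\mathbb C\setminus\{0\}$. It has no asymptotic values there and two critical points, which are mirror images in the unit circle. By Fatou's theorem, each cycle of immediate attracting or parabolic basins contains a critical value [20].

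Since $G$ has complex critical points, it is not the identity. Some periodic orbit therefore attracts an arc of the circle. The corresponding cycle of basins is mirror symmetric and contains both critical values, so it is the only such cycle. A zero of $G(t)-t$ of multiplicity $r\ge2$ carries $r-1$ cycles of basins. Upward and downward sign changes of $G(t)-t$ alternate, which leaves two possibilities.

1. There are exactly two periodic orbits, both hyperbolic. This situation persists under changes of $\tau_0$, so it occurs in the interior of an Arnold tongue.
2. There is a single periodic orbit, of order $r=2$. Then $G(t)-t$ has one sign, and a change of $\tau_0$ in one direction removes the orbit. This occurs on the boundary of the tongue.

Hence Eq. (6) holds throughout the interior of every tongue. For $q=1$ the multipliers are $1\pm s$ with $s=\sqrt{a^2-4\pi^2(\tau_0-p)^2}$, and

$$\alpha=\frac1{p^2}\,\frac{\log(1+s)\,\log(1-s)}{\log(1+s)-\log(1-s)}. \tag{31}$$

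As $s\to0$, this is asymptotically half of the slope obtained from the attractive orbit alone. On every tongue boundary the delay is still dissipative, but

$$\lambda_n=-\frac2{\bar\tau}\log n+O(1).$$

If $\bar\tau$ is Diophantine, the Herman–Yoccoz theorem provides a smooth conjugacy to a rotation [16,21]. The delay is then uniformly conservative, and $\gamma=1$.

Now fix $a$, and let $\mathcal K$ be the closure, within the parameter range, of the set of $\tau_0$ with irrational $\bar\tau$. The function $\bar\tau(\tau_0)$ is continuous and nondecreasing, and it takes each irrational value at most once [13]. Both the tongue boundaries and the Diophantine parameters are therefore dense in $\mathcal K$.

Let $\tilde F_m(\tau_0)$ be the value of $\delta_m$ for $\dot x=(-1)^{m-1}x(R(t))$, so that $\tilde F_m=F_m+O(m)$. This equation has the integral form

$$x(t)=x(0)+(-1)^{m-1}\int_{R(0)}^{R(t)}x(y)\,(R^{-1})'(y)\,dy.$$

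Locally in $\tau_0$, its solution operator over a large integer time acts on continuous functions on a fixed interval, is compact, and depends continuously on $\tau_0$ in norm. Its $m$ leading eigenvalues determine $\tilde F_m$, which is therefore continuous.

Put $\tilde\gamma_m=-\bar\tau\tilde F_m/(m\log m)$. For each $k$ and each parity, consider the set of $\tau_0\in\mathcal K$ for which $\tilde\gamma_m>2-1/k$ for some $m>k$ of that parity. It is open and contains the tongue boundaries. The corresponding set with $\tilde\gamma_m<1+1/k$ is open and contains the Diophantine parameters.

We intersect all these sets and remove the countably many tongue boundaries. By Baire's theorem, a dense $G_\delta$ subset of $\mathcal K$ remains. It consists of conservative delays, and Eqs. (8) and (29) show that on it

$$\liminf_{n\to\infty}\gamma_n=1,\qquad\limsup_{n\to\infty}\gamma_n=2.$$

Both bounds in Eq. (8) are thus attained by a single analytic conservative delay.

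## VII. Conclusion

For equations with signed feedback and for typical systems of any dimension, the Lyapunov spectrum is asymptotically linear exactly when the delay is hyperbolic, and its slope is given by Eq. (5). All other delays lead to logarithmic spectra, with a prefactor between one and two. In particular, a dissipative delay can have a logarithmic spectrum, and a conservative delay need not have the asymptotic spectrum of any constant delay.

Two questions remain open. One is whether a given system with sign-changing feedback is exceptional. The other is whether the term $-n\log n/\bar\tau$, proved here for $\delta_n$, can be resolved in the individual exponents of a hyperbolic delay.

## Appendix: Growth of derivatives for irrational rotation number

We prove Eq. (21). Summing the quadratic bound of [12] on the individual derivatives would give only the exponent 3.

Let $p_j/q_j$ be the convergents of $\bar\tau$, and put $G_j=R^{q_j}+p_j$. We use two known facts.

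* The first $q_{j+1}$ iterates under $R$ of the interval between $t$ and $G_j(t)$ have disjoint interiors modulo 1 [22].
* For $C^2$ diffeomorphisms, $\varepsilon_j=\max|\log G_j'|$ tends to zero [16,23].

Fix $j$ and write $q=q_j$, $G=G_j$, $v=|G(t)-t|>0$ and $S_N=\sum_{k<N}(R^k)'$. The chain rule gives

$$S_{\ell q}(t)\le\Sigma_q\sum_{i=0}^{\ell-1}(G^i)'(t). \tag{A1}$$

By the first fact, the distortion of $R^k$ between $t$ and $G(t)$ is bounded for $k<q_{j+1}$, and the lengths of the image intervals sum to at most 1. Hence

$$S_N(t)\le C/v(t),\qquad N\le q_{j+1}. \tag{A2}$$

Differentiating $\log G'=\sum_{k<q}\log R'\circ R^k$ gives $|v''|\le C\Sigma_q$. A positive $C^2$ function on the line satisfies $v'^2\le2v\max|v''|$. Thus, for a constant $C_0$,

$$|G'-1|=|v'|\le y:=C_0\sqrt{\Sigma_qv}.$$

It follows that $|y'|\le C_0^2\Sigma_q/2$, so $y\circ G\le y+y^2/2$ and $1/(y\circ G)\ge1/y-1/2$.

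Let $q\le N\le q_{j+1}$ and $\ell=\lceil N/q\rceil$. If $y(t)\ge1/\ell$, Eq. (A2) gives $S_N(t)\le C\ell^2\Sigma_q$. Otherwise $y(G^i(t))\le2/\ell$ for $i\le\ell$. Then $(G^i)'(t)\le e^2$, and Eq. (A1) gives $S_N(t)\le e^2\ell\,\Sigma_q$. Together,

$$\Sigma_N\le C(N/q_j)^2\,\Sigma_{q_j},\qquad q_j\le N\le q_{j+1}. \tag{A3}$$

It remains to keep the constant from accumulating. Fix an integer $K\ge2$ and consider $j$ so large that $K\varepsilon_i\le1$ for all $i\ge j$. Equation (A1) gives

$$\Sigma_N\le2e\,(N/q_j)\,\Sigma_{q_j},\qquad q_j\le N\le Kq_j.$$

Let $j'$ be the first index with $q_{j'}>Kq_j$. Combining the last inequality with Eq. (A3) at the index $j'-1$, we find

$$\Sigma_N\le C_1(N/q_j)^2\,\Sigma_{q_j},\qquad q_j\le N\le q_{j'},$$

where $C_1\ge1$ does not depend on $K$. Each passage from $j$ to $j'$ enlarges the denominator by a factor greater than $K$. Iterating gives

$$\limsup_{N\to\infty}\frac{\log\Sigma_N}{\log N}\le2+\frac{\log C_1}{\log K}.$$

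Letting $K\to\infty$ proves Eq. (21).

## References

[1] J. K. Hale and S. M. Verduyn Lunel, *Introduction to Functional Differential Equations* (Springer, 1993).

[2] T. Insperger and G. Stépán, *Semi-Discretization for Time-Delay Systems* (Springer, 2011).

[3] J. D. Farmer, Physica D **4**, 366 (1982).

[4] A. Otto, D. Müller, and G. Radons, Phys. Rev. Lett. **118**, 044104 (2017).

[5] D. Müller, A. Otto, and G. Radons, *From dynamical systems with time-varying delay to circle maps and Koopmanism*, arXiv:1701.05136.

[6] D. Müller, A. Otto, and G. Radons, Phys. Rev. Lett. **120**, 084102 (2018).

[7] D. Müller-Bender and G. Radons, *Laminar chaos in systems with quasiperiodic delay*, arXiv:2210.04706.

[8] H. Wernecke, B. Sándor, and C. Gros, *Chaos in time delay systems, an educational review*, arXiv:1901.04826.

[9] J. Mallet-Paret and R. D. Nussbaum, *Tensor products, positive linear operators, and delay-differential equations*, arXiv:1210.0919.

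[10] I. Domanov, *On the spectrum of the operator which is a composition of integration and substitution*, arXiv:1301.4889; see also arXiv:1301.4886.

[11] L. Polterovich and M. Sodin, *A growth gap for diffeomorphisms of the interval*, arXiv:math/0203066.

[12] N. Watanabe, *Growth sequences for circle diffeomorphisms*, arXiv:math/0602447.

[13] A. Katok and B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems* (Cambridge University Press, 1995), Chaps. 11 and 12.

[14] D. Ruelle, Ann. Math. **115**, 243 (1982).

[15] C. Boutillier, Ann. Probab. **37**, 107 (2009).

[16] M. R. Herman, Publ. Math. IHÉS **49**, 5 (1979).

[17] M. R. Herman, Comment. Math. Helv. **58**, 453 (1983).

[18] T. Christiansen, *Several complex variables and the distribution of resonances in potential scattering*, Commun. Math. Phys. **259**, 711 (2005).

[19] T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995), Chap. 3.

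[20] N. Fagella, *Dynamics of the complex standard family*, J. Math. Anal. Appl. **229**, 1 (1999); W. Bergweiler, Bull. Amer. Math. Soc. **29**, 151 (1993).

[21] J.-C. Yoccoz, Ann. Sci. Éc. Norm. Supér. **17**, 333 (1984).

[22] W. de Melo and S. van Strien, *One-Dimensional Dynamics* (Springer, 1993), Chap. I.

[23] A. Navas and M. Triestino, Math. Z. **274**, 315 (2013); see also A. Navas, arXiv:2501.12120, Theorem 2.2.
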